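\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\W}{\mathcal W}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Log-concavity forces constant curvature]
{Log-concavity of first Dirichlet eigenfunctions forces constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50; Secondary 35E10, 35J25, 53C24}
\keywords{First eigenfunction, log-concavity, convex level sets,
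complex projective space, torsion function, Green function.}

\begin{abstract}
We study first Dirichlet eigenfunctions of convex domains in Riemannian
manifolds of dimension at least three. Near any point where the sectional
curvature depends on the plane, we construct smooth strictly convex domains
whose first eigenfunction has a non-convex superlevel set. This disproves
Lu's log-concavity conjecture in $\CP^m$ for every $m\geq 2$. It also shows
that the theorem of Brascamp and Lieb holds for all small convex domains
precisely when the curvature is constant and non-negative. The same
construction applies to torsion functions and Green functions.
\end{abstract}

\maketitle

\section{Introduction}

In the classical paper \cite{BL}, Brascamp and Lieb proved that the first
Dirichlet eigenfunction of a bounded convex domain in $\R^n$ is log-concave.
One naturally asks in which Riemannian manifolds this remains true, and there
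are two good reasons for asking. Log-concavity determines the basic shape of
the eigenfunction, since it makes all superlevel sets convex. It is also the
starting point for lower bounds on the gap between the first two eigenvalues,
compare \cite{AC}, \cite{SWW} and \cite{SWYY}.

The answer is known for constant curvature. Log-concavity holds on the round
sphere \cite{LW} and fails in hyperbolic space, see \cite{S} and \cite{BCN}.
A single plane of negative curvature is enough to destroy the gap estimate
\cite{KN}. In the other direction, log-concavity is established in
\cite{KNTW} on positively curved surfaces under a condition on the derivatives
of the curvature. In higher dimensions the first test case with positive,
non-constant curvature is the complex projective space $\CP^m$. A conjecture
of Lu, see \cite{H}, asserts that first Dirichlet eigenfunctions of convex
domains in $\CP^m$ are log-concave. Recent work on this question includes that
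of Xia \cite{X} on $\CP^2$ and that of Hsu \cite{H}, who confirms the
conjecture for $m=2,3,4$ when the domain is invariant under
$U(1)\times U(m-1)$. We also mention \cite{ITT}, where curvature is shown to
obstruct the preservation of log-concavity by the Dirichlet heat flow. That
obstruction is present on the sphere as well, so it does not decide the
question for eigenfunctions.

The purpose of this paper is to settle the question in all dimensions
$n\geq 3$. Suppose that the sectional curvature at some point is not the same
for all planes. In Section~\ref{failure} we show that every neighborhood of
this point contains a smooth strictly convex domain whose first eigenfunction
has a non-convex superlevel set, see Theorem~\ref{main}. Lu's conjecture is
therefore false for every $m\geq 2$. In Section~\ref{constant} we conclude
that first eigenfunctions of small convex domains are always log-concave if
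and only if the curvature is constant and non-negative, see
Theorem~\ref{rigid}. Section~\ref{torsion} contains the corresponding
counterexamples for torsion functions and Green functions.

Our formal calculation in Section~\ref{failure} follows the study of bond prices by Ekstr\"om and Tysk
\cite{ET}. They differentiate the pricing equation twice and examine a point
where convexity is about to be lost. At such a point a single inhomogeneous
term is left without a sign, and this term decides the matter in both
directions. If it has the right sign, the maximum principle preserves
convexity. If it has the wrong sign, then data that are flat at the point lose
their convexity at once, see \cite[Section~5]{ET}. For eigenfunctions the
maximum principle half of this argument goes back to \cite{SWYY} and
\cite{LW}. Our construction resembles the other half. An eigenfunction has no initial
data to be chosen, but a corner of the domain takes their place. The
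logarithm of the inverse distance to the corner then plays the role of time,
and the inhomogeneous term accumulates over infinitely many scales.

In geometric terms, we construct a convex domain with an edge that is geodesic
to high order at one point, and whose dihedral angle has a strict local
minimum there. The eigenfunction vanishes fastest where the angle is smallest,
and this bends its level sets the wrong way. Convexity allows such an edge as
soon as a Jacobi operator has two different eigenvalues; some examples are
listed in Table~\ref{table1}. Singularities along edges with varying angle
have an extensive theory, see for instance \cite{CD}, but the few estimates we
need are proved directly. The strategy of finding a counterexample on a domain
with corners and then smoothing the domain was used for the Robin problem in
\cite{ACH}.

The next section fixes the setting. Estimates near a right-angled edge are
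collected in Section~\ref{aux}. Section~\ref{continuity} shows how to pass
from domains with edges to smooth domains, and the domain with an edge is
constructed in Section~\ref{edge}. The main results are in
Sections~\ref{failure}--\ref{constant}, and Section~\ref{summary} gives a
summary.

\begin{table}[ht!]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline Space & $K_1$ & $K_2$ & $\kappa$\\
\hline\hline $\R^n$ & $0$ & $0$ & $0$\\
\hline $S^n$ & $1$ & $1$ & $0$\\
\hline $\mathbb H^n$ & $-1$ & $-1$ & $0$\\
\hline $\CP^m$, $\mathbb{HP}^m$ $(m\geq 2)$, $\mathbb{OP}^2$ & $4$ & $1$ & $3/2$\\
\hline $S^k\times\R^l$ $(k\geq 2,\ l\geq 1)$ & $1$ & $0$ & $1/2$\\
\hline
\end{tabular}
\caption{\label{table1} The largest and smallest eigenvalues $K_1$ and $K_2$
of the Jacobi operator in a suitable direction, and $\kappa=(K_1-K_2)/2$. Our
construction requires $\kappa>0$.}
\end{center}
\end{table}

\section{Assumptions}
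\label{assumptions}

Let $(M,g)$ be a smooth connected Riemannian manifold without boundary, of
dimension $n\geq 3$. We write $\Delta$ for the Laplace--Beltrami operator and
$\nabla^2$ for the Riemannian Hessian. The Euclidean operators in a coordinate
chart are denoted by $\Delta_0$, $D$ and $D^2$.

Every domain below is contained in a small, relatively compact and strongly
convex geodesic ball. Two points of such a ball are joined by a unique
minimizing segment, which lies in the ball and depends continuously on its
endpoints. A subset of the ball is \emph{convex} if it contains the segment
between any two of its points. A convex domain is \emph{smooth and strictly
convex} if its boundary is smooth with positive definite second fundamental
form. First Dirichlet eigenfunctions are taken positive and normalized in
$L^2$.

A positive function $u$ on a convex domain is \emph{log-concave} if $\log u$
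is concave along segments, and \emph{quasi-concave} if all the sets $\{u>s\}$
are convex. The first property implies the second. If there is a tangent
vector $v$ with $du(v)=0$ and $\nabla^2u(v,v)>0$, then $u$ has a strict local
minimum along the geodesic with velocity $v$, so both properties fail.

In Sections~\ref{edge}--\ref{torsion} we work under the following assumption.

\begin{assumption}
\label{aniso}
The sectional curvature at the point $o\in M$ is not the same for all planes.
\end{assumption}

For a unit vector $e\in T_oM$, the Jacobi operator is the symmetric map
$R(\cdot,e)e$ on $e^\perp$. Suppose that it were a multiple $K(e)$ of the
identity for every $e$. Then $K(e)=K(e')$ for orthogonal $e$ and $e'$. Since
$n\geq 3$, any two vectors have a common orthogonal unit vector, so $K$ would
be constant. Assumption~\ref{aniso} thus gives a unit vector $e$ whose Jacobi
operator has orthonormal eigenvectors $f_1,f_2$ with eigenvalues $K_1>K_2$.
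Put $E_1=(f_1+f_2)/\sqrt2$ and $E_2=(f_1-f_2)/\sqrt2$, and complete to an
orthonormal basis $E_1,\dots,E_{n-1}$ of $e^\perp$. The matrix
$R_{ij}=\langle R(E_i,e)e,E_j\rangle$ satisfies
\begin{equation}
\label{Rij}
R_{11}=R_{22}=\bar K,\qquad R_{12}=\kappa>0,\qquad
R_{1j}=R_{2j}=0\quad(j\geq 3),
\end{equation}
where $\bar K=(K_1+K_2)/2$ and $\kappa=(K_1-K_2)/2$.

Let $\gamma$ be the geodesic with $\gamma(0)=o$ and $\gamma'(0)=e$, and extend
the vectors $E_i$ by parallel transport. The Fermi coordinates
$y=(t,\xi)\in\R\times\R^{n-1}$ describe the point
$\exp_{\gamma(t)}\sum\xi_iE_i(t)$. In these coordinates the metric is
Euclidean up to an error $O(|\xi|^2)$, and
\[g_{tt}=1-\sum_{i,j}\langle R(E_i,\gamma')\gamma',E_j\rangle\,\xi_i\xi_j
+O(|\xi|^3),\]
see \cite{Gr}. Hence all Christoffel symbols are $O(|\xi|)$, and
\begin{equation}
\label{christoffel}
\Gamma^i_{tt}=\sum_jR_{ij}\xi_j+O(|y|^2),\qquad i=1,\dots,n-1.
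\end{equation}

\section{Auxiliary estimates}
\label{aux}

This section concerns solutions near a right-angled edge. We use coordinates
$x=(x_1,\dots,x_n)$, write $t=x_n$, and put
\[Q_r=(0,r)^2\times(-r,r)^{n-2},\qquad S=\{x_1x_2=0\}.\]

\begin{hypothesis}
\label{hyp}
The metric $g$ is smooth near $0\in\R^n$, with $g_{ij}(0)=\delta_{ij}$. For
some $r>0$, the function $u\in H^1(Q_r)\cap C^\infty(Q_r)$ is positive, has
zero trace on $S$, and satisfies
\[Lu:=\Delta u+\lambda u=-c\]
for some constants $\lambda\geq 0$ and $c\geq 0$.
\end{hypothesis}

In coordinates, $L=g^{ij}\partial_{ij}+b^i\partial_i+\lambda$ with smooth
coefficients. Let $L'$ and $L''$ be the operators obtained by differentiating
these coefficients once and twice with respect to $t$. Then
\begin{equation}
\label{differentiated}
Lu_t=-L'u,\qquad Lu_{tt}=-2L'u_t-L''u.
\end{equation}
Fix $p=2n$, and let $\W$ be the class of functions that belong to
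$W^{2,p}(Q_r)$ for some $r>0$ and vanish on $S$.

\begin{lemma}
\label{regularity}
Assume Hypothesis~\ref{hyp}. Then $u$, $u_t$ and $u_{tt}$ belong to $\W$.
\end{lemma}

\begin{proof}
Let $q$ be one of the exponents $q_k=2n/(n-k)$, $k=0,\dots,n-1$. By odd
reflection and the Calder\'on--Zygmund inequality for periodic functions,
$\Delta_0$ is an isomorphism from $W^{2,q}(Q_r)\cap W^{1,q}_0(Q_r)$ onto
$L^q(Q_r)$. By scaling,
\[\|D^2w\|_q+r^{-1}\|Dw\|_q+r^{-2}\|w\|_q\leq C\|\Delta_0w\|_q\]
on this space, with $C$ independent of $r$. Hence
$\|(L-\Delta_0)w\|_q\leq Cr\|\Delta_0w\|_q$, so $L$ is also an isomorphism
when $r$ is small. For small $r$, the Poincar\'e inequality shows in addition
that $L$ is injective on $H^1_0(Q_r)$.

Now let $w\in W^{1,q}(Q_r)$ vanish on $S$, with $Lw\in L^q(Q_r)$. Multiply $w$
by a cut-off function supported in $(-r,r)^n$. The product lies in
$H_0^1(Q_r)$ and is mapped by $L$ into $L^q(Q_r)$. By the previous paragraph
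it lies in $W^{2,q}(Q_r)$, and
\begin{equation}
\label{local}
\|w\|_{W^{2,q}(Q_{r/2})}\leq C_r\left(\|Lw\|_{L^q(Q_r)}
+\|w\|_{W^{1,q}(Q_r)}\right).
\end{equation}
Since $q_0=2$, $q_{n-1}=p$ and $W^{2,q_k}\subset W^{1,q_{k+1}}$, repeated use
of \eqref{local} gives $u\in\W$.

Let $\delta_h$ denote the difference quotient with step $h$ in the variable
$t$. On a smaller box, $\delta_hu$ vanishes on $S$ and is bounded in $W^{1,p}$
as $h\to0$. Moreover, $L\delta_hu=-(\delta_hL)u(\cdot+he_n)$ is bounded in
$L^p$. Thus \eqref{local} gives $u_t\in\W$. It follows that
$\partial_t(L'u)=L''u+L'u_t$ belongs to $L^p$, so the same argument applies to
the first equation in \eqref{differentiated}. This gives $u_{tt}\in\W$.
\end{proof}

It is convenient to write
\[f_1\approx f_2\quad\mbox{if}\quad
\|f_1-f_2\|_{L^p(Q_\rho)}=O(\rho)\mbox{ as }\rho\to0.\]
Note that $|Q_\rho|^{1/p}$ is of order $\rho^{1/2}$. A function $w\in\W$ is
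$C^{1,1/2}$ up to the boundary near $0$ by Morrey's inequality. Since it
vanishes on both faces, $Dw(0)=0$, and hence $|Dw(x)|\leq C|x|^{1/2}$.
Consequently, for every $w\in\W$ and every smooth function $a$,
\begin{equation}
\label{freeze}
a\,\partial_{ij}w\approx a(0)\,\partial_{ij}w,\qquad
a\,\partial_iw\approx0,\qquad aw\approx0.
\end{equation}
In particular, $Lw\approx\Delta_0w$.

The next lemma is a pointwise estimate of the kind introduced in \cite{CZ}.

\begin{lemma}
\label{expansion}
Assume that $w\in\W$ and $\Delta_0w\approx0$. Then there is a constant
$\alpha$ such that $\tilde w=w-\alpha x_1x_2$ satisfies
\[|\tilde w(x)|\leq C|x|^{5/2},\qquad |D\tilde w(x)|\leq C|x|^{3/2},\qquad
D^2\tilde w\approx0\]
near $0$.
\end{lemma}

\begin{proof}
Extend $w$ to be odd in $x_1$ and odd in $x_2$. The extension belongs to
$W^{2,p}(B_r)$ for a small Euclidean ball $B_r$ centered at $0$, and
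$f=\Delta_0w$ satisfies
\begin{equation}
\label{fbound}
\|f\|_{L^p(B_\rho)}\leq C\rho,\qquad \int_{B_\rho}|f|\leq C\rho^{n+1/2}
\end{equation}
for $\rho\leq r$. Let $\mathcal N$ be the fundamental solution of $\Delta_0$,
and let $T(x,z)$ be the second order Taylor polynomial of
$x\mapsto\mathcal N(x-z)$ at $x=0$. We claim that
\begin{equation}
\label{newton}
\int_{B_r}|\mathcal N(x-z)-T(x,z)|\,|f(z)|\,dz\leq C|x|^{5/2}.
\end{equation}
For $|z|\geq2|x|$ the kernel is at most $C|x|^3|z|^{-n-1}$. Summing
\eqref{fbound} over dyadic annuli bounds this part by $C|x|^{5/2}$. For
$|z|<2|x|$, H\"older's inequality bounds the contribution of
$\mathcal N(x-z)$ by $C|x|^{2-n/p}\|f\|_{L^p(B_{2|x|})}\leq C|x|^{5/2}$. The
term of degree $k\leq2$ in $T$ is at most $C|x|^k|z|^{2-n-k}$, and a dyadic
summation again gives $C|x|^{5/2}$. This proves \eqref{newton}.

The same bounds show that $\int_{B_r}T(x,z)f(z)\,dz$ converges and is a
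harmonic polynomial in $x$. Since $w$ differs from the Newtonian potential of
$f1_{B_r}$ by a harmonic function, there is a harmonic polynomial $\pi_2$ of
degree at most two with $w-\pi_2=O(|x|^{5/2})$. This polynomial is unique, so
it is odd in $x_1$ and in $x_2$. Thus $\pi_2=\alpha x_1x_2$. The interior
$W^{2,p}$ estimate \cite[Theorem~9.11]{GT} yields
\[\|D^2\tilde w\|_{L^p(B_\rho)}\leq C\Big(\|f\|_{L^p(B_{2\rho})}
+\rho^{-3/2}\sup_{B_{2\rho}}|\tilde w|\Big)\leq C\rho,\]
and the gradient bound follows from Morrey's inequality.
\end{proof}

We finally need to know that $u$ does not vanish too fast at the origin. Let
\[q_\sigma=(\sigma,\sigma,0,\dots,0).\]

\begin{lemma}
\label{lower}
Assume Hypothesis~\ref{hyp}. Then there is an $\ep>0$ such that
$u(q_\sigma)\geq\ep\sigma^{9/4}$ for all small $\sigma>0$.
\end{lemma}

\begin{proof}
Put $\delta=1/(16n+8)$ and $h=x_1x_2-\delta|x|^2$, and let $\mathcal C$ be the
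cone where $x_1$, $x_2$ and $h$ are positive. In $\mathcal C$ we have
\[|Dh|^2\geq(2-8\delta)x_1x_2,\qquad \Delta_0h=-2n\delta,\qquad
0<h\leq x_1x_2.\]
Hence $\psi=h^{9/8}$ satisfies
\begin{align*}
\tfrac89h^{7/8}\Delta\psi
&=\tfrac18|Dh|^2+h\Delta_0h+O(|x|^3)\\
&\geq\left(\tfrac14-(2n+1)\delta\right)x_1x_2-C|x|^3
\geq\tfrac18\delta|x|^2-C|x|^3.
\end{align*}
Thus $\Delta\psi>0$ in $\mathcal C\cap B_\rho$ for some small $\rho$, whereas
$\Delta u\leq0$. The set $\overline{\mathcal C}\cap\partial B_\rho$ is a
compact subset of $Q_r$, so $u\geq\ep\psi$ there for some $\ep>0$. On the rest
of the boundary of $\mathcal C\cap B_\rho$ we have $\psi=0\leq u$. The maximum
principle gives $u\geq\ep\psi$ in $\mathcal C\cap B_\rho$, and
$h(q_\sigma)=(1-2\delta)\sigma^2$.
\end{proof}

\section{Continuity of eigenfunctions in the domain}
\label{continuity}

Our counterexample is first obtained on a domain with edges. The two results
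of this section transfer it to smooth domains.

\begin{lemma}
\label{exhaust}
Let $U$ be a domain, and let $\Phi$ be a smooth function on $U$ with negative
definite Hessian which tends to $-\infty$ at $\partial U$. Then $U$ is convex,
and $\Omega_k=\{\Phi>-k\}$ is a smooth and strictly convex domain for all
large $k$.
\end{lemma}

\begin{proof}
Consider the set of pairs $(z,z')\in U\times U$ whose segment lies in $U$.
This set is non-empty and open. On such a segment we have
$\Phi\geq\min\{\Phi(z),\Phi(z')\}$, and the sets $\{\Phi\geq s\}$ are compact.
The set of pairs is therefore also closed in $U\times U$. Since $U$ is
connected, it is convex, and so are the sets $\Omega_k$. The only critical
point of $\Phi$ is its maximum point. Hence $\partial\Omega_k$ is smooth for
large $k$, with second fundamental form $-\nabla^2\Phi/|\nabla\Phi|$.
\end{proof}

Recall that the torsion function of $U$ is the solution $u\in H^1_0(U)$ of
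$\Delta u=-1$.

\begin{proposition}
\label{approx}
Let $\Omega_k$ be an increasing sequence of smooth domains, relatively compact
in the domain $U$, whose union is $U$. Then the first eigenfunctions and the
torsion functions of $\Omega_k$ converge to those of $U$ in $C^2_{\rm loc}(U)$.
For $z\in U$, the Green functions of $\Omega_k$ with pole $z$ converge in
$C^2_{\rm loc}(U\setminus\{z\})$ to a positive harmonic function, which agrees
near $\partial U$ with a function in $H^1_0(U)$.
\end{proposition}

\begin{proof}
The union of the spaces $H^1_0(\Omega_k)$ is dense in $H^1_0(U)$, so
$\lambda_1(\Omega_k)\to\lambda_1(U)$. The eigenfunctions are thus bounded in
$H^1_0(U)$, and by compactness in $L^2$ every weak limit point is a
non-negative normalized minimizer of the Rayleigh quotient of $U$. Such a
minimizer is unique, so the whole sequence converges in $L^2$.

Next, let $f$ be smooth and bounded. The solution in $H^1_0(\Omega_k)$ of
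$\Delta w=f$ is the projection of the solution in $H^1_0(U)$ with respect to
the Dirichlet inner product. These projections converge in $H^1_0(U)$. Taking
$f=-1$ covers the torsion functions. For the Green functions $G_k$, fix $k_0$
with $z\in\Omega_{k_0}$ and a function $\chi\in C_c^\infty(\Omega_{k_0})$
equal to one near $z$. For $k\geq k_0$, the function $G_k-\chi G_{k_0}$ solves
a problem of the above form with $f$ independent of $k$. The limit of $G_k$ is
positive since the sequence is increasing.

In all three cases, interior estimates improve the convergence to
$C^2_{\rm loc}$.
\end{proof}

\section{A convex domain with an edge}
\label{edge}

We now use Assumption~\ref{aniso} and the Fermi coordinates $y=(t,\xi)$ from
Section~\ref{assumptions}. For positive constants $A$ and $B$, define
\begin{align*}
F_1&=\xi_1+\frac{t^2}2\left(\frac\kappa2\xi_2-A\xi_1\right)-|\xi|^2-Bt^4,\\
F_2&=\xi_2+\frac{t^2}2\left(\frac\kappa2\xi_1-A\xi_2\right)-|\xi|^2-Bt^4.
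\end{align*}
The terms containing $\kappa$ make the wedge $\{F_1>0,F_2>0\}$ wider as $|t|$
grows. The point of the next lemma is that curvature compensates for this
widening.

\begin{lemma}
\label{concave}
The constants $A$ and $B$ can be chosen so that $\nabla^2F_1$ and
$\nabla^2F_2$ are negative definite at all points sufficiently close to $o$
where $F_1>0$ and $F_2>0$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $F_1$. In this proof $C$ and $O(\cdot)$
refer to constants depending only on the metric, whereas the constants in
$O_*(\cdot)$ may also depend on $A$ and $B$. We have
\[\partial_iF_1=\delta_{1i}-2\xi_i+O_*(|y|^2),\qquad
\partial_tF_1=O_*(|y|^2).\]
The Hessian is obtained from the second partial derivatives by subtracting the
Christoffel terms. Thus \eqref{Rij} and \eqref{christoffel} give
\begin{align}
\label{hesstt}
\nabla^2F_1(\partial_t,\partial_t)
&=-(A+\bar K)\xi_1-\tfrac\kappa2\xi_2-12Bt^2+O(|y|^2)+O_*(|y|^3),\\
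\notag
\nabla^2F_1(\partial_t,\partial_j)
&=t\left(\tfrac\kappa2\delta_{2j}-A\delta_{1j}\right)+O(|y|)+O_*(|y|^2),\\
\notag
\nabla^2F_1(\partial_i,\partial_j)&=-2\delta_{ij}+O_*(|y|).
\end{align}
For small $|y|$, the last block is at most minus the identity matrix. It
therefore suffices to prove that
\[I:=-\nabla^2F_1(\partial_t,\partial_t)
-\sum_j\nabla^2F_1(\partial_t,\partial_j)^2>0.\]
Where $F_1$ and $F_2$ are positive we have $\xi_i\geq|\xi|^2+O_*(|y|^3)$ for
$i=1,2$. If $A+\bar K\geq0$, it follows that
\[I\geq(A+\bar K)|\xi|^2+\left(12B-2(A+\kappa)^2\right)t^2-C|y|^2
+O_*(|y|^3).\]
Choose first $A>0$ with $A+\bar K\geq C+1$, and then $B$ with
$12B\geq2(A+\kappa)^2+C+1$. Then $I\geq|y|^2+O_*(|y|^3)$, which is positive
for small $y\neq0$. The point $y=0$ is excluded since $F_1(o)=0$.
\end{proof}

From now on $A$ and $B$ are fixed as in Lemma~\ref{concave}. We straighten the
faces by introducing the coordinates
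\begin{equation}
\label{coordinates}
x=(F_1,F_2,\xi_3,\dots,\xi_{n-1},t)
\end{equation}
near $o$. Their differentials at $o$ are orthonormal, so
$g_{ij}(0)=\delta_{ij}$.

Let $r_0>0$ be so small that Lemma~\ref{concave} applies in the geodesic ball
of radius $r_0$ about $o$, that this ball is strongly convex, and that
$F_0=r_0^2-d(o,\cdot)^2$ has negative definite Hessian there. For small $r$,
the set where $F_0$, $F_1$ and $F_2$ are all positive meets the coordinate
cube $(-r,r)^n$ exactly in $Q_r$. Let $U$ be the component of this set that
contains $Q_r$. The function
\[\Phi=\log F_0+\log F_1+\log F_2\]
satisfies the conditions of Lemma~\ref{exhaust}. Thus $U$ is convex and is
exhausted by the smooth and strictly convex domains
$\Omega_k=\{z\in U:\Phi(z)>-k\}$. By decreasing $r_0$ we can place $U$ in any
given neighborhood of $o$.

\begin{lemma}
\label{metric}
In the coordinates \eqref{coordinates} we have
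\begin{equation}
\label{gij}
g^{11}=1-At^2+O(|t|^3),\quad g^{22}=1-At^2+O(|t|^3),\quad
g^{12}=\frac\kappa2t^2+O(|t|^3)
\end{equation}
along the $t$-axis. Moreover, the Christoffel symbols $\Gamma^i_{tt}$,
$i=1,\dots,n$, of these coordinates vanish at the origin.
\end{lemma}

\begin{proof}
The $t$-axis is the curve where $F_1=F_2=0$ and $\xi_j=0$ for $j\geq3$. Since
$F_1(t,0)=F_2(t,0)=-Bt^4$, we have $\xi=O(t^4)$ on this curve. There the
metric in Fermi coordinates is Euclidean up to $O(t^8)$, and
\[dF_1=\left(1-\frac A2t^2\right)d\xi_1+\frac\kappa4t^2\,d\xi_2+O(|t|^3),\]
with the symmetric formula for $dF_2$. Now \eqref{gij} follows from
$g^{ij}=\langle dF_i,dF_j\rangle$ for $i,j\leq2$.

At the origin, $\partial_t=e$ and $\Gamma^i_{tt}=-\nabla^2x_i(e,e)$. This
vanishes for $i=1,2$ by \eqref{hesstt} and its counterpart for $F_2$. It
vanishes for $i\geq3$ since $x_i$ is then a Fermi coordinate.
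\end{proof}

\section{Failure of log-concavity}
\label{failure}

We begin with a formal calculation in the manner of \cite{ET}. It explains the
choice of $U$ and is not used in the proofs. Suppose for simplicity that $M$
is locally symmetric. Let $u$ be a first eigenfunction with eigenvalue
$\lambda$, so that $w=\log u$ solves $\Delta w+|\nabla w|^2=-\lambda$.
Consider a point where concavity is about to be lost in a direction $e$. Thus
$\nabla^2w\leq0$ nearby, and $H=\nabla^2w(e,e)$ vanishes at the point. Extend
$e$ by radial parallel transport and differentiate the equation twice. At the
point in question this gives
\[\Delta H+2\langle\nabla w,\nabla H\rangle
=-\frac2u\sum_{i,j}R_{ij}\nabla^2u(E_i,E_j).\]
The left-hand side is non-positive since $H$ has a maximum. On the unit sphere
the right-hand side equals $2(\lambda+dw(e)^2)>0$, and we obtain the
contradiction behind the theorem of Lee and Wang. If the Jacobi operator is
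not a multiple of the identity, however, the equation no longer controls the
right-hand side. Near our edge $u$ behaves like $x_1x_2$, and the right-hand
side is about $-4\kappa/(x_1x_2)$. This has the wrong sign, and it is
homogeneous of degree $-2$, so every dyadic scale should add the same positive
amount to $H$. The proof below confirms this.

\begin{theorem}
\label{main}
Suppose that Assumption~\ref{aniso} holds, and let $N>0$. Then every
neighborhood of $o$ contains a smooth and strictly convex domain whose first
Dirichlet eigenfunction $u$ satisfies
\begin{equation}
\label{bad}
du(v)=0\qquad\mbox{and}\qquad\nabla^2u(v,v)>Nu(q)
\end{equation}
for some point $q$ and some unit vector $v$ at $q$. In particular, $u$ is
neither log-concave nor quasi-concave.
\end{theorem}

\begin{remark}
The inequality \eqref{bad} says that $\nabla^2\log u(v,v)>N$. The domains for
different $N$ all belong to the sequence $\Omega_k$ from Section~\ref{edge},
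so their diameters, inradii and first eigenvalues stay in a compact subset of
$(0,\infty)$. There is thus not even an upper bound for $\nabla^2\log u$ that
is locally uniform in these quantities.
\end{remark}

\begin{proof}
We first let $u$ be the first eigenfunction of $U$. In the coordinates
\eqref{coordinates} it satisfies Hypothesis~\ref{hyp} with $c=0$, so $u$,
$u_t$ and $u_{tt}$ belong to $\W$ by Lemma~\ref{regularity}. We will use the
following consequence of \eqref{freeze} and \eqref{gij}. If $w\in\W$ and
$D^2w\approx D^2w_0$, where $w_0$ depends only on $x_1$ and $x_2$, then
\begin{equation}
\label{primes}
L'w\approx0,\qquad L''w\approx-2A\Delta_0w_0+2\kappa\,\partial_{12}w_0.
\end{equation}

Since $\Delta_0u\approx Lu=0$, Lemma~\ref{expansion} gives
\begin{equation}
\label{uexp}
u=\alpha x_1x_2+O(|x|^{5/2}),
\end{equation}
together with the corresponding estimates for $Du$ and $D^2u$. By
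Lemma~\ref{lower}, $\alpha>0$. Next, \eqref{differentiated} and \eqref{primes}
show that $\Delta_0u_t\approx-L'u\approx0$. Applying Lemma~\ref{expansion}
again, we obtain
\begin{equation}
\label{utexp}
u_t=\alpha'x_1x_2+O(|x|^{5/2})
\end{equation}
for some constant $\alpha'$, also with estimates for the derivatives. Thus
\eqref{primes} applies to both $u$ and $u_t$, and the second equation in
\eqref{differentiated} becomes
\begin{equation}
\label{source}
\Delta_0u_{tt}\approx-2L'u_t-L''u\approx-2\kappa\alpha.
\end{equation}

To solve \eqref{source}, write $\zeta=x_1+ix_2$, use the principal branch of
the logarithm, and let
\begin{equation}
\label{P}
P=-\frac1\pi\im(\zeta^2\log\zeta)-\frac{x_2^2}2.
\end{equation}
Then $\Delta_0P=-1$ in the quadrant and $P$ vanishes on both faces. Its second
derivatives grow only logarithmically at the edge, so $P\in\W$. With
$\ell=\log(1/\sigma)$ we have
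\begin{equation}
\label{Pdiag}
P(q_\sigma)=\frac2\pi\sigma^2\ell+O(\sigma^2).
\end{equation}
By \eqref{source}, Lemma~\ref{expansion} applies to $u_{tt}-2\kappa\alpha P$,
so this function is $O(|x|^2)$. In view of \eqref{uexp} and \eqref{Pdiag},
\begin{equation}
\label{ratio}
\frac{u_{tt}(q_\sigma)}{u(q_\sigma)}=\frac{4\kappa}\pi\ell+O(1)
\qquad\mbox{as }\sigma\to0.
\end{equation}

It remains to replace $u_{tt}$ by the Riemannian Hessian in a direction
tangent to the level set. Let $\nu=\partial_1+\partial_2$. At the point
$q_\sigma$ we have
\begin{equation}
\label{bounds}
\begin{gathered}
\sigma^2\leq Cu,\qquad \partial_\nu u\geq u/\sigma,\qquad
\sigma|Du|+\sigma^2|D^2u|\leq Cu,\\
|u_t|\leq C\sigma^2,\qquad |Du_t|\leq C\sigma
\end{gathered}
\end{equation}
for small $\sigma$. The bound for $D^2u$ follows from \eqref{uexp} and the
interior Schauder estimate in the ball of radius $\sigma/2$ about $q_\sigma$.
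The other bounds follow from \eqref{uexp}, \eqref{utexp} and their
differentiated forms. Put
\[v_\sigma=\partial_t+\mu\nu,\qquad\mbox{where }\mu=-u_t/\partial_\nu u.\]
Then $du(v_\sigma)=0$ and $\mu=O(\sigma)$, so $|v_\sigma|\to1$. By
Lemma~\ref{metric} the symbols $\Gamma^i_{tt}$ are $O(\sigma)$ at $q_\sigma$,
and the remaining Christoffel symbols are bounded. Hence \eqref{bounds} gives
\begin{gather*}
\nabla^2u(\partial_t,\partial_t)=u_{tt}+O(u),\\
\nabla^2u(\partial_t,\nu)=O(u/\sigma),\qquad
\nabla^2u(\nu,\nu)=O(u/\sigma^2),
\end{gather*}
and therefore
\begin{equation}
\label{hessian}
\nabla^2u(v_\sigma,v_\sigma)=u_{tt}(q_\sigma)+O(u(q_\sigma)).
\end{equation}
By \eqref{ratio} and \eqref{hessian}, the eigenfunction of $U$ satisfies
\eqref{bad} with $q=q_\sigma$ and $v=v_\sigma/|v_\sigma|$ if $\sigma$ is small
enough.

Fix such a $\sigma$, and let $u_k$ be the first eigenfunction of $\Omega_k$.
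By Proposition~\ref{approx}, $u_k\to u$ in $C^2$ near $q$. Since
$du\neq0$ at $q$, there are unit vectors $v_k\to v$ at $q$ with
$du_k(v_k)=0$. Then $\nabla^2u_k(v_k,v_k)>Nu_k(q)$ for all large $k$, so
$\Omega_k$ has the required property.
\end{proof}

\begin{corollary}
\label{lu}
For every $m\geq2$ there are smooth and strictly convex domains in $\CP^m$, of
arbitrarily small diameter, whose first Dirichlet eigenfunction is not
log-concave.
\end{corollary}

\begin{proof}
At every point, the Fubini--Study metric has planes of curvature $4$ and
planes of curvature $1$. Thus Theorem~\ref{main} applies.
\end{proof}

\section{Torsion functions and Green functions}
\label{torsion}

For convex domains in Euclidean space, the torsion function has a concave
square root, see \cite{ML} and \cite{Ke}, and the Green function has convex
superlevel sets, see \cite{Ga} and \cite{Le}. The domains $\Omega_k$ show that
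neither result survives under Assumption~\ref{aniso}.

\begin{theorem}
\label{others}
The conclusion of Theorem~\ref{main} also holds with the first eigenfunction
replaced by the torsion function, or by the Green function with a suitable
pole.
\end{theorem}

\begin{proof}
Fix any pole $z\in U$. By Proposition~\ref{approx}, the limit of the Green
functions of $\Omega_k$ satisfies Hypothesis~\ref{hyp} with $\lambda=c=0$. The
proof of Theorem~\ref{main} therefore applies without change.

Now let $u$ be the torsion function of $U$, so that Hypothesis~\ref{hyp} holds
with $\lambda=0$ and $c=1$. With $P$ as in \eqref{P} we have
$\Delta_0(u-P)\approx0$. Lemma~\ref{expansion} gives
\begin{equation}
\label{texp}
u=P+\alpha x_1x_2+O(|x|^{5/2})
\end{equation}
for some real $\alpha$, with the corresponding estimates for the derivatives.
Thus \eqref{primes} applies to $u$ with $w_0=P+\alpha x_1x_2$, and
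\eqref{utexp} follows as before. Since
$\partial_{12}P=-(2\log|\zeta|+3)/\pi$, the equation \eqref{source} is
replaced by
\[\Delta_0u_{tt}\approx\frac{4\kappa}\pi\log|\zeta|-A_1,\qquad
\mbox{where }A_1=2A+2\kappa\alpha-\frac{6\kappa}\pi.\]
Consider the function
\[P_2=\frac{|\zeta|^2(\log|\zeta|-1)}4
+\frac{\re(\zeta^2-\zeta^2\log\zeta)}4
+\frac{\im(\zeta^2\log^2\zeta-2\zeta^2\log\zeta)}{2\pi}.\]
The last two terms are harmonic, so $\Delta_0P_2=\log|\zeta|$. Substituting
$\arg\zeta=0$ and $\arg\zeta=\pi/2$ shows that $P_2$ vanishes on both faces.
Moreover, $P_2\in\W$ and
\[P_2(q_\sigma)=\frac1\pi\sigma^2\ell^2+O(\sigma^2\ell).\]
Lemma~\ref{expansion} applies to $u_{tt}-(4\kappa/\pi)P_2-A_1P$. Together with
\eqref{Pdiag} and \eqref{texp} this yields
\[\frac{u_{tt}(q_\sigma)}{u(q_\sigma)}=\frac{2\kappa}\pi\ell+O(1).\]
By \eqref{texp}, $u=O(\sigma^2\ell)$ in the ball of radius $\sigma/2$ about
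$q_\sigma$, and at $q_\sigma$ we have $|Du|=O(\sigma\ell)$ and
$\partial_\nu u=(2+o(1))u/\sigma$. The bounds \eqref{bounds} thus remain
valid, and so does \eqref{hessian}. The proof is completed by
Proposition~\ref{approx} as before.
\end{proof}

\section{A characterization of constant curvature}
\label{constant}

Theorem~\ref{main} leaves only manifolds of constant curvature to consider.
The failure of convexity in hyperbolic space is known, see \cite{S} and
\cite{BCN}. We include a short proof of the local statement that we need. As
in \cite{BCN}, it uses a thin domain that is narrowest in the middle.

\begin{lemma}
\label{hyperbolic}
Every non-empty open subset of $\mathbb H^n$ contains a smooth and strictly
convex domain whose first Dirichlet eigenfunction is not quasi-concave.
\end{lemma}

\begin{proof}
We use the Klein model, in which geodesics are straight lines and
\[g=\frac{|dx|^2}{1-|x|^2}+\frac{(x\cdot dx)^2}{(1-|x|^2)^2}.\]
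We may assume that the open set contains the origin. Write $x=(x',x_n)$, fix a
small $a>0$, and let $u$ and $\lambda$ be the first eigenfunction and
eigenvalue of $U_\ep=\{|x'|<a,\ |x_n|<\ep\}$. On $U_\ep$, the volume density
is a function of $x'$ up to a factor $1+O(\ep^2)$. Up to such a factor, both
$g^{nn}$ and $1/g_{nn}$ equal $1-|x'|^2$.

Testing the Rayleigh quotient with $\varphi(x')\cos(\pi x_n/2\ep)$, where
$\varphi$ is supported close to $\{|x'|=a\}$, gives
\[\limsup_{\ep\to0}\ep^2\lambda\leq\frac{\pi^2}4(1-a^2).\]
On the other hand, $|\nabla u|^2\geq(\partial_nu)^2/g_{nn}$. The Poincar\'e
inequality in the variable $x_n$ therefore gives
\[\ep^2\lambda\geq\frac{\pi^2}4(1-C\ep^2)\int_{U_\ep}(1-|x'|^2)u^2\,dV.\]
Hence $\int(a^2-|x'|^2)u^2\,dV\to0$, so the integral of $u^2$ over
$\{|x'|<a/2\}$ tends to zero.

The map $x'\mapsto-x'$ is an isometry, so $u$ is even in $x'$. If $u$ were
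quasi-concave, we would have $u(x'/2,x_n)\geq u(x',x_n)$. This would imply
\[\int_{\{|x'|<a/2\}}u^2\,dx\geq2^{1-n}\int_{U_\ep}u^2\,dx,\]
which is impossible for small $\ep$. For such an $\ep$ there is thus a segment
in $U_\ep$ with an interior point where $u$ is strictly smaller than at both
endpoints.

By Proposition~\ref{approx}, the same inequality holds for the first
eigenfunction of
\[\{x\in U_\ep:\log(a^2-|x'|^2)+\log(\ep^2-x_n^2)>-k\}\]
if $k$ is large. This domain is smooth and strictly convex in the Euclidean
sense. Since hyperbolic geodesics are reparametrized lines, the Euclidean and
hyperbolic Hessians of a function agree on vectors tangent to its level sets.
The domain is therefore strictly convex in the hyperbolic sense as well.
\end{proof}

\begin{theorem}
\label{rigid}
Let $M$ be a connected Riemannian manifold of dimension $n\geq3$. Then the
following conditions are equivalent.
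\begin{itemize}
\item[(i)] The sectional curvature of $M$ is constant and non-negative.
\item[(ii)] Every point has a neighborhood in which all smooth and strictly
convex domains have log-concave first Dirichlet eigenfunctions.
\item[(iii)] Every point has a neighborhood in which all smooth and strictly
convex domains have quasi-concave first Dirichlet eigenfunctions.
\end{itemize}
\end{theorem}

\begin{remark}
The restriction $n\geq3$ is needed, since the positive results of \cite{KNTW}
include surfaces of non-constant curvature. In dimension two the Jacobi
operator has only one eigenvalue.
\end{remark}

\begin{proof}
If (i) holds, then $M$ is locally isometric to Euclidean space or to a round
sphere. The first Dirichlet eigenfunction is log-concave for bounded convex
domains in Euclidean space by \cite{BL}, and for smooth and strictly convex
domains in a round sphere by \cite{LW}. Thus (ii) holds, and (ii) clearly
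implies (iii).

Now assume (iii). By Theorem~\ref{main}, the sectional curvature at each point
is independent of the plane. Since $M$ is connected and $n\geq3$, Schur's
lemma shows that the curvature is constant. If this constant were negative,
then $M$ would after scaling be locally isometric to $\mathbb H^n$, which
contradicts Lemma~\ref{hyperbolic}. Thus (i) holds.
\end{proof}

\section{Conclusions}
\label{summary}

We have determined the manifolds of dimension at least three in which the
theorem of Brascamp and Lieb holds for all small convex domains. They are the
manifolds that are locally isometric to Euclidean space or to a round sphere.
Positive curvature does not suffice, and neither does a large isometry group
or closeness to the round metric. If the curvature at a single point depends
on the plane, then there are smooth strictly convex domains near that point
whose first eigenfunction, torsion function or Green function has a non-convex
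superlevel set. In particular, Lu's conjecture fails in $\CP^m$ for all
$m\geq2$.

The non-convexity that we find occurs close to the boundary, where the
eigenfunction is small. Our examples therefore do not decide whether the gap
estimate of \cite{AC} and \cite{SWW} extends to convex domains in $\CP^m$.
They do show that such an extension cannot rest on log-concavity of the first
eigenfunction.

Table~\ref{table2} records the outcome for the spaces in Table~\ref{table1}.

\begin{table}[ht!]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline Space & LC & QC & Reference\\
\hline\hline $\R^n$ & Yes & Yes & \cite{BL}\\
\hline $S^n$ & Yes & Yes & \cite{LW}\\
\hline $\mathbb H^n$ & No & No & \cite{S}, \cite{BCN}\\
\hline $\CP^m$, $\mathbb{HP}^m$ $(m\geq 2)$, $\mathbb{OP}^2$ & No & No &
Theorem~\ref{main}\\
\hline $S^k\times\R^l$ $(k\geq 2,\ l\geq 1)$ & No & No & Theorem~\ref{main}\\
\hline
\end{tabular}
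\caption{\label{table2} The columns LC and QC state whether the first
Dirichlet eigenfunction of every smooth and strictly convex domain is
log-concave and quasi-concave, respectively.}
\end{center}
\end{table}

\end{document}
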